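\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Exact formulae for the cohomology of central products of groups}
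\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J06, 55T20}
\keywords{Schur multiplier, central product, inflation, group cohomology}

\begin{abstract}
We compute the second cohomology group, with arbitrary trivial coefficients, of a central product of any finite number of groups. For two factors this determines the cokernels of both embeddings of Hatui, Vermani and Yadav. We then pass to higher degrees. For a central product of $n$ groups we extend their theorem on inflation to every degree $k\le n$, under hypotheses which we show cannot be omitted. We also compute the mod $p$ cohomology groups of the $n$-th central power of any finite group, for every prime $p$, in degrees $k\le n$. The range $k\le n$ is best possible in both results.
\end{abstract}

\maketitle

\section{Introduction}

Write $\M(G)=\Ho^2(G,\mathbb{C}^*)$ for the Schur multiplier of a group $G$. A classical formula of Schur expresses the multiplier of a direct product through its factors. The corresponding question for central products was taken up by Wiegold \cite{JW} and by Eckmann, Hilton and Stammbach \cite{EHS}. Their results were strengthened by Ellis \cite{El}, and by Hatui, Vermani and Yadav \cite{HVY}.

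A group $G$ is a \emph{central product} of subgroups $H_1,\dots,H_n$ if they generate $G$ and $[H_i,H_j]=1$ for $i\ne j$. The product \emph{amalgamates} a central subgroup $A$ if $A$ lies in every $H_i$ and $G/A$ is the direct product of the $H_i/A$. If, in addition, the $H_i$ are isomorphic by maps fixing $A$ pointwise, then $G$ is a \emph{central power}. A central product of two subgroups $H$ and $K$ always amalgamates $A=H\cap K$. All coefficient modules in this paper are trivial, $\Ho_2(X)$ is integral homology, and the tensor product $X\otimes Y$ of two groups means $X/X'\otimes Y/Y'$.

Let $G$ be a central product of $H$ and $K$, let $Z=H'\cap K'$, and let $D$ be a divisible abelian group. There are two main theorems in \cite{HVY}. The first says that, for $B\le Z$, inflation induces an isomorphism
\begin{equation}\label{old1}
\Ho^2(G,D)\cong \Ho^2(G/B,D)/\Hom(B,D).
\end{equation}
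The second gives embeddings $E_-\hookrightarrow \Ho^2(G,D)\hookrightarrow E_+$, where
\begin{align*}
E_0&=\big(\Ho^2(H/A,D)/L_H\oplus \Ho^2(K/A,D)/L_K\big)/N,\\
E_-&=E_0\oplus\Hom(H/A\otimes K/A,D),\\
E_+&=\big(\Ho^2(H/Z,D)\oplus\Ho^2(K/Z,D)\big)/N\oplus\Hom(H\otimes K,D),
\end{align*}
with $L_X\cong\Hom((A\cap X')/Z,D)$ and $N\cong\Hom(Z,D)$. We replace these bounds by an exact formula, and we extend \eqref{old1} to higher degrees.

Let $G$ be any central product of $H_1,\dots,H_n$. Put
\[
U=\Ker(H_1\times\dots\times H_n\to G),\qquad Z_i=H_i'\cap\prod_{j\ne i}H_j',\qquad Z=Z_1\cdots Z_n.
\]
Commuting elements $x,y$ of a group $X$ define a class $x\wedge y\in\Ho_2(X)$, and a central subgroup $B$ gives a connecting map $\delta:\Ho_2(X/B)\to B$; see Section 2. Consider
\[
\bigoplus_i H_i\otimes U\xrightarrow{\ \varphi\ }
\bigoplus_i\Ho_2(H_i/Z_i)\oplus\bigoplus_{i<j}H_i\otimes H_j
\xrightarrow{\ \partial\ }Z.
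\]
Here $\partial$ is $\delta$ on each $\Ho_2(H_i/Z_i)$ and is zero on each $H_i\otimes H_j$. For $h\in H_i$ and $u=(u_1,\dots,u_n)\in U$,
\[
\varphi(h\otimes u)=hZ_i\wedge u_iZ_i+\sum_{j>i}h\otimes u_j-\sum_{j<i}u_j\otimes h .
\]

\begin{thma}
For every central product, $\Ho_2(G)\cong\Ker\partial/\im\varphi$. Hence, for every abelian group $D$,
\[
\Ho^2(G,D)\cong\Ext(G/G',D)\oplus\Hom(\Ker\partial/\im\varphi,\,D).
\]
If $D$ is divisible, then $\Ho^2(G,D)\cong\cC/N$, where $\cC$ is the annihilator of $\im\varphi$ in
\[
\bigoplus_i\Ho^2(H_i/Z_i,D)\oplus\bigoplus_{i<j}\Hom(H_i\otimes H_j,D)
\]
and $N=\partial^*\Hom(Z,D)\cong\Hom(Z,D)$.
\end{thma}

Viewing $G$ as a central quotient of a direct product is the approach of \cite{EHS}. Ganea's sequence then describes $\Ho_2(G)$ up to an extension. We remove this extension problem by first making the reduction \eqref{old1}.

For two factors $H$ and $K$, define
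\[
\Ho_2(H/Z)\oplus\Ho_2(K/Z)\xleftarrow{\ \chi\ }(H\otimes A)\oplus(A\otimes K)\xrightarrow{\ \mu\ }H\otimes K,
\]
where $\chi(h\otimes a,b\otimes k)=(hZ\wedge aZ,\,bZ\wedge kZ)$ and $\mu$ is induced by the inclusions of $A$. Set $I=\im\mu$, $J=\mu(\Ker\chi)$ and $\Omega=\im(\chi,-\mu)$.

\begin{thmb}
Let $G$ be a central product of $H$ and $K$, and let $D$ be divisible. There are exact sequences

(i) $0\to E_0\to\Ho^2(G,D)\to\Hom\big((H\otimes K)/J,D\big)\to0$;

(ii) $0\to E_-\to\Ho^2(G,D)\to\Hom(I/J,D)\to0$;

(iii) $0\to\Ho^2(G,D)\to E_+\to\Hom(\Omega,D)\to0$.
\end{thmb}

Thus, for $D=\mathbb{C}^*$, the first embedding of \cite{HVY} is onto exactly when $I=J$, and the second exactly when $\chi$ and $\mu$ both vanish.

In higher degrees, each further factor extends the surjectivity of inflation by one degree. We write $\cK$ for the Eilenberg--Mac Lane space $K(A,2)$.

\begin{thmc}
Let $G$ be a central product of arbitrary groups $H_1,\dots,H_n$ amalgamating a finitely generated group $A$. Suppose that each $\delta:\Ho_2(H_i/A)\to A$ has a right inverse. Let $2\le k\le n$, and let $D$ be an abelian group on which every prime $p\le(k+1)/2$ acts invertibly. Then $\inf:\Ho^k(G/A,D)\to\Ho^k(G,D)$ is a split epimorphism, and
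\[
\Ho^k(G,D)\cong\Ho^k(G/A,D)/N_k,\qquad
N_k\cong\bigoplus_{j=2}^k\Ho^{k-j}\big(G,\Ho^j(\cK,D)\big).
\]
\end{thmc}

For $k=2$ there is no condition on $D$, and $N_2\cong\Hom(A,D)$, as in \eqref{old1}. The hypothesis on $\delta$ holds if $H_i$ is a Schur cover of $H_i/A$. It also holds if $A\le H_i'$ and either $A$ is torsion-free or $\Ho_2(H_i/A)$ is elementary abelian.

\begin{cor}\label{cor}
Let a finite $p$-group $G$ be a central product of $H_1,\dots,H_n$ amalgamating $A$, with $H_i'=A$ for all $i$. Suppose that $|A|=p^r$ and that $G/A$ is elementary abelian of order $p^s$. For $2\le k\le\min(n,2p-2)$, the group $\Ho^k(G,\mathbb{C}^*)$ is elementary abelian, and its rank is the coefficient of $t^k$ in
\[
\frac1{1+t}\left(\frac{(1-t^2)^r}{(1-t)^s(1+t^3)^r}-1\right).
\]
\end{cor}

For extraspecial groups, the case $k=2$ is due to Blackburn and Evens \cite{BE}. The case $k=3$, for exponent $p$, is in \cite[Lemma 3.3]{JT}.

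With coefficients in $\FF=\FF_p$ we can also treat small primes and non-split $\delta$. Let $c_i:B(H_i/A)\to\cK$ classify the extension $H_i$. Let $V$ be the space of primitive elements of $\Ho^*(\cK,\FF)$, and put $V_0=V\cap\bigcap_i\Ker c_i^*$. Let $V_1\le V_0$ be spanned by the $p$-th powers of homogeneous elements of $V_0$ and, if $p$ is odd, by the elements $\beta\cP^mx$ with $x\in V_0$ of degree $2m+1$. Here $\beta$ is the Bockstein and $\cP^m$ is the Steenrod power. Denote by $v_j$ and $e_j$ the dimensions of $V/V_0$ and $V_0/V_1$ in degree $j$. Finally, put $P_X(t)=\sum_k\dim\Ho^k(X,\FF)\,t^k$ and
\[
f_j(t)=1+t^j\quad(j\text{ odd}),\qquad f_j(t)=\frac{1-t^{pj}}{1-t^j}\quad(j\text{ even}).
\]

\begin{thmd}
Let $G$ be a central product of $H_1,\dots,H_n$ amalgamating a finitely generated group $A$, with all $\Ho^k(H_i/A,\FF)$ finite. Suppose that the maps $c_i^*$ have the same kernel on $V$ in degrees at most $n+1$. Then
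\[
P_G(t)\equiv\prod_{i=1}^nP_{H_i/A}(t)\,\prod_{j\ge2}\frac{f_{j-1}(t)^{e_j}}{f_j(t)^{v_j}}\pmod{t^{n+1}}.
\]
In particular, this holds for every central power of every finite group, at every prime.
\end{thmd}

The closest earlier results in higher degrees that we know of concern particular families: extraspecial $2$-groups \cite{Qu}, integral Heisenberg groups \cite{LP} and Heisenberg Lie algebras \cite{Sa,CJ}. Those computations cover all degrees, whereas Theorems C and D say nothing above degree $n$. The method of computing the cohomology of a principal fibration under a freeness assumption goes back to Massey and Peterson \cite{MP} and Smith \cite{S1,S2}. Our main step, Proposition \ref{free}, shows that for central products as in Theorem D this freeness holds automatically up to degree $n+1$.

Section 2 collects the known results that we use, and Section 3 contains the proofs. The examples in Section 4 show that $E_-$ and $E_+$ do not determine $\Ho^2(G,D)$, and that Theorems C and D are sharp.

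\section{Notations and preliminaries}

For commuting elements $x,y$ of a group $X$, let $x\wedge y\in\Ho_2(X)$ be the class of the cycle $[x|y]-[y|x]$. The map $y\mapsto x\wedge y$ is a homomorphism on the centralizer of $x$. For a central subgroup $B$ of $X$ we have Ganea's natural exact sequence \cite{Ga}
\begin{equation}\label{ganea}
X\otimes B\xrightarrow{\ \wedge\ }\Ho_2(X)\to\Ho_2(X/B)\xrightarrow{\ \delta\ }B\cap X'\to0 .
\end{equation}
The K\"unneth formula identifies $\Ho_2(X_1\times\dots\times X_n)$ with $\bigoplus_i\Ho_2(X_i)\oplus\bigoplus_{i<j}X_i\otimes X_j$, where $x\otimes y$ corresponds to $x\wedge y$. For divisible $D$, the functor $\Hom(-,D)$ is exact and $\Ho^2(X,D)=\Hom(\Ho_2(X),D)$.

Now let $A$ be finitely generated, and take $\cK$ to be a topological abelian group. Its integral homology in degrees $1,2,3$ is $0,A,0$. Fix a prime $p$ and put $\cA=\Ho^*(\cK,\FF)$. We call a homogeneous element \emph{odd} if both $p$ and its degree are odd, and \emph{even} otherwise. By the computations of Cartan and Serre \cite{Ca}, $\cA$ is polynomial on even generators and exterior on odd ones. The generators can be chosen primitive, as follows. Each summand $\ZZ$ of $A$ contributes one class of degree $2$. Each summand $\ZZ_{p^a}=\ZZ/p^a\ZZ$ contributes one class of degree $2$ and classes $\tau_j$ of degree $2p^j+1$ for $j\ge0$. If $p$ is odd, it also contributes the classes $\beta\cP^{p^j}\tau_j$.

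The space $V$ is spanned by these generators and their iterated $p$-th powers. A monomial is \emph{reduced} if all its exponents are less than $p$ and no odd element is repeated. By \cite{MM}, the reduced monomials in any homogeneous basis of $V$ form a basis of $\cA$.

Let $c:X\to\cK$ be a map, where $X$ is connected and has finite-dimensional mod $p$ cohomology in each degree. Let $Y\to X$ be the pullback of the path fibration. The Eilenberg--Moore spectral sequence \cite{S1}
\begin{equation}\label{em}
E_2^{-s,t}=\Tor^{\cA}_{s,t}(\Ho^*(X,\FF),\FF)\Longrightarrow\Ho^{t-s}(Y,\FF)
\end{equation}
is a natural, convergent spectral sequence of algebras. Its edge map is induced by $Y\to X$. The differential $d_r$ has bidegree $(r,1-r)$, so columns $0$ and $-1$ consist of permanent cycles. We write $\gamma_j(x)=[x|\cdots|x]$ for the bar word of length $j$ on an odd class $x$, with $\gamma_0=1$ and $\gamma_j=0$ for $j<0$. The following differential is well known; see \cite{S2}.

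\begin{lemma}\label{diff}
Let $p$ be odd and $m\ge1$, and let $\iota$ be the fundamental class of $K(\FF,2m+1)$. In the Eilenberg--Moore spectral sequence for the loop space of $K(\FF,2m+1)$ we have $E_2=E_{p-1}$ and
\[
d_{p-1}\gamma_j(\iota)=\lambda_m[\beta\cP^m\iota]\gamma_{j-p}(\iota)\quad\text{for some }\lambda_m\in\FF^*.
\]
\end{lemma}

\begin{proof}
This is a spectral sequence of Hopf algebras. The primitives of $E_2$ lie in column $-1$ and its generators lie in the columns $-p^a$. Hence $E_2=E_{p-1}$. The class $[\beta\cP^m\iota]$ represents the Bockstein of a $p$-th power, so it must be a boundary. Up to scalars, $\gamma_p(\iota)$ is the only class of total degree $2mp$ in a column $\le-p$. This gives the formula for $j=p$. For $j>p$, the difference of the two sides is primitive by induction. It lies in column $-(j-p+1)$, so it is zero.
\end{proof}

We finally recall the hook version of the Robinson--Schensted correspondence. Take an alphabet $0<1<\dots<r$ in which an initial segment containing $0$ is declared even and the remaining letters odd. A sequence is \emph{increasing} if it is weakly increasing and repeats no odd letter. A tableau is \emph{semistandard} if its rows are increasing, and its columns are weakly increasing and repeat no even letter.

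\begin{lemma}[\cite{Sc,BR}]\label{rsk}
Words of length $m$ correspond bijectively to pairs consisting of a semistandard and a standard tableau of the same shape with $m$ boxes. The semistandard tableau has the same letters as the word, with multiplicities. The length of its first row is the greatest length of an increasing subsequence of the word.
\end{lemma}

This is Schensted's correspondence for permutations, applied after numbering equal even letters from left to right and equal odd letters from right to left.

\section{Proofs}

We begin with degree two.

\begin{proof}[Proof of Theorem A]
The subgroups $Z_i$ and the coordinates of elements of $U$ are central in $G$. Let $h\in H_j$ and $z\in Z_i$. If $j\ne i$, then $h$ centralizes $H_i$. If $j=i$, then $h$ centralizes $\prod_{l\ne i}H_l$. In both cases $z$ lies in the commutator subgroup of the centralizer of $h$, and so $h\wedge z=0$. The elements $h\otimes z$ generate $G\otimes Z$, and $Z\le G'$. Thus \eqref{ganea} gives an exact sequence
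\begin{equation}\label{ses}
0\to\Ho_2(G)\to\Ho_2(G/Z)\xrightarrow{\ \delta\ }Z\to0 .
\end{equation}

Put $\Pi=H_1/Z_1\times\dots\times H_n/Z_n$ and let $\bar U$ be the image of $U$ in $\Pi$. Then $G/Z=\Pi/\bar U$. Suppose that $u\in U$ maps into $\Pi'$. Since $Z_i\le H_i'$, we have $u_i\in H_i'$ for all $i$. The relation $u_1\cdots u_n=1$ then forces $u_i\in Z_i$. Hence $\bar U\cap\Pi'=1$. By \eqref{ganea}, $\Ho_2(G/Z)$ is the quotient of $\Ho_2(\Pi)$ by the classes $h\wedge u$, with $h\in H_i$ and $u\in U$.

Under the K\"unneth isomorphism, $h\wedge u=\sum_jh\wedge u_j$ becomes $\varphi(h\otimes u)$. So $\Ho_2(G/Z)$ is the cokernel of $\varphi$. The map $\delta$ in \eqref{ses} agrees with $\partial$ on $\Ho_2(H_i/Z_i)$ by naturality. It vanishes on $H_i\otimes H_j$, because the classes $x\wedge y$ with $x\in H_i$ and $y\in H_j$ come from $\Ho_2(G)$. Therefore $\Ho_2(G)\cong\Ker\partial/\im\varphi$.

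The formula for general $D$ follows from the universal coefficient theorem. For divisible $D$, apply $\Hom(-,D)$ to \eqref{ses}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $U=\{(a,a^{-1})\mid a\in A\}$ and $Z_1=Z_2=Z$. So $\im\varphi=\Omega$, and $\cC$ consists of the triples
\[
(\xi,\eta,t)\in\Ho^2(H/Z,D)\oplus\Ho^2(K/Z,D)\oplus\Hom(H\otimes K,D)
\]
with $(\xi,\eta)\circ\chi=t\circ\mu$. The quotient of this direct sum by $\cC$ is $\Hom(\Omega,D)$. Since $N\le\cC$ lies in the first two summands, (iii) follows from Theorem A.

As $D$ is divisible, a given $t$ occurs in a triple of $\cC$ if and only if $t\circ\mu$ vanishes on $\Ker\chi$, that is, $t(J)=0$. Apply \eqref{ganea} to $A/Z$ in $H/Z$ and in $K/Z$. It shows that $(\xi,\eta)\circ\chi=0$ if and only if $\xi$ and $\eta$ are inflated from $H/A$ and $K/A$. It also shows that these pairs form the group $\Ho^2(H/A,D)/L_H\oplus\Ho^2(K/A,D)/L_K$. Dividing by $N$ gives (i).

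The triples of $\cC$ with $t(I)=0$ are exactly those with $(\xi,\eta)\circ\chi=0$ and $t\circ\mu=0$. Since $(H\otimes K)/I=H/A\otimes K/A$, they form $E_-$ modulo $N$. Restricting $t$ to $I/J$ now gives (ii).
\end{proof}

For the higher degrees we need a combinatorial lemma. Take an alphabet as in Lemma \ref{rsk}. Let $\Gamma$ be the tensor product of the divided power algebra over $\ZZ$ on the nonzero even letters and the exterior algebra on the odd letters. With the usual sign rule, it is a cocommutative Hopf algebra. We grade it by \emph{weight}, each nonzero letter having weight $1$. Its standard basis $\{g_v\}$ is indexed by the increasing sequences $v$ of nonzero letters, and the weight of $g_v$ is the length $|v|$.

Let $\Gamma$ act diagonally on $T=(\Gamma/\Gamma^{\ge2})^{\otimes m}$. The words of length $m$ form a basis of $T$, the letter $0$ standing for the unit of $\Gamma$. The weight of a word is its number of nonzero letters. A nonzero letter $x$ acts on a word by giving the signed sum of all the ways of changing one $0$ to $x$. Call a word \emph{good} if it has no increasing subsequence whose length exceeds the number of zeros in the word.

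\begin{lemma}\label{words}
The elements $g_vw$, with $w$ good, form a $\ZZ$-basis of $T$ in each weight $d\le(m+1)/2$.
\end{lemma}

The case of one even letter is closely related to Wilson's theorem on inclusion matrices \cite{Wi}. The part without repeated nonzero letters is related to the connectivity of chessboard complexes \cite{BLVZ}. The relation in the proof is modelled on the Garnir relations.

\begin{proof}
Let $w$ be a word with $z$ zeros which is not good. It has an increasing subsequence $0^av$, where $v$ has no zeros and $a+|v|>z$. In particular $|v|\ge1$. The complementary subword $w'$ has $z-a<|v|$ zeros, so it is annihilated by every element of $\Gamma$ of weight $|v|$.

Reorder the tensor factors so that the chosen positions come first. This is a $\Gamma$-isomorphism. If $\sigma$ denotes the antipode and $\Gamma^+$ the augmentation ideal, then
\[
(g_v\cdot0^{a+|v|})\otimes w'\equiv\pm\,0^{a+|v|}\otimes\sigma(g_v)w'=0\pmod{\Gamma^+T}.
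\]
The left side is a signed sum of the words obtained from $w$ by rearranging $0^av$ within its positions, each occurring once. Among these, $w$ is lexicographically least. By descending induction, the good words span $T/\Gamma^+T$. By induction on the weight, the elements $g_vw$ with $w$ good span $T$.

It remains to show that the number of pairs $(v,w)$ of total weight $d$, with $w$ good, is at most the number of words of weight $d$. The zeros of a semistandard tableau lie in its first row. By Lemma \ref{rsk}, a word is therefore good if and only if this row consists of zeros only.

Let $|v|=j$, and let $w$ be good of weight $d-j$. The first row of its semistandard tableau consists of $m-d+j$ zeros, and $m-d\ge0$. Replace the last $j$ of them by $v$, and keep the standard tableau. If $j\ge1$, the second row has length at most $d-1\le m-d$, so it still lies below zeros. The new tableau is thus semistandard, and it determines both $v$ and the old tableau. This is the required injection.
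\end{proof}

It is convenient to work with spaces. Let $X_1,\dots,X_n$ be connected CW complexes such that $R_i=\Ho^*(X_i,\FF)$ is finite-dimensional in each degree, and let $c_i:X_i\to\cK$ be maps. Put
\[
X=\prod_iX_i,\qquad c=\sum_ic_i:X\to\cK,\qquad R=\Ho^*(X,\FF)=\bigotimes_iR_i .
\]
Let $Y$ be as in \eqref{em}, and define $V_0$ and $V_1$ as in the introduction. In the next two propositions we assume that
\begin{equation}\label{hyp}
V\cap\Ker c_i^*=V_0\quad\text{in degrees at most $n+1$, for every }i.
\end{equation}

The space $V_0$ is closed under $p$-th powers and Steenrod operations, and the $p$-th power map is injective on its even part. So $V_0$ has a homogeneous basis consisting of odd elements $x$ and of the powers $y,y^p,y^{p^2},\dots$ of certain even elements $y$. The subalgebra $\cA_0$ generated by $V_0$ is exterior on the $x$ and polynomial on the $y$. By the description of $\cA$ in Section 2, the elements $\beta\cP^mx$, where $\deg x=2m+1$, are independent modulo $p$-th powers. We include them among the $y$.

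The basis of reduced monomials shows that $\cA$ is free over $\cA_0$. It also shows that $\bar{\cA}=\cA/V_0\cA$ has as a basis the reduced monomials in a homogeneous basis of $V/V_0$. We have $c^*x=\sum_ic_i^*x$ for $x\in V$, so $R$ is an $\bar{\cA}$-module. Put $\bar R=R/\bar{\cA}^+R$.

Let $\bar V$ be the part of $V/V_0$ in degrees at most $n+1$. By \eqref{hyp}, we can identify $\bar V$ with its image in $R_i$. Choose decompositions $R_i=\FF\oplus\bar V\oplus O_i$, with $O_i$ graded and in positive degrees. Then
\[
R=\bigoplus_{S\subseteq\{1,\dots,n\}}T_S\otimes O_S,\qquad
T_S=(\FF\oplus\bar V)^{\otimes S},\qquad O_S=\bigotimes_{i\notin S}O_i .
\]
Take a homogeneous basis of $\bar V$ as the set of nonzero letters. Then $T_S$ is the reduction modulo $p$ of the module in Lemma \ref{words}. Write $T_S^d$ for its part of weight $d$, and denote the action of $\Gamma\otimes\FF$ by a dot.

\begin{prop}\label{free}
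For $2d\le|S|+1$, let $\cB_S^d$ be any graded complement of $\bar V\cdot T_S^{d-1}$ in $T_S^d$. Put $\cB_S=\bigoplus_d\cB_S^d$ and $\cB=\bigoplus_S\cB_S\otimes O_S$. Then multiplication $\bar{\cA}\otimes\cB\to R$ is bijective in degrees at most $n+1$. In particular, so is $\cB\to\bar R$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the subalgebra of $\Gamma\otimes\FF$ generated by $\bar V$. It has the reduced monomials as a basis. The algebra $\Gamma\otimes\FF$ is free over $\Sigma$ on the products of divided powers of even letters whose exponents are multiples of $p$. By Lemma \ref{words}, $T_S$ agrees with a free $\Sigma$-module in weights at most $(|S|+1)/2$. Hence $\Sigma\otimes\cB_S\to T_S$ is bijective in these weights.

Nonzero letters have degree at least $2$. After tensoring with $O_S$, the terms of greater weight on either side therefore have degree at least
\[
(|S|+2)+(n-|S|)=n+2 .
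\]
So the dot action gives a map $\Sigma\otimes\cB\to R$ which is bijective in degrees at most $n+1$.

To compare this with multiplication, grade $R$ by \emph{length}, the number of tensor factors of positive degree. The subspace $\cB$ is graded by length. For $x\in\bar V$, multiplication by $\sum_ic_i^*x$ is a sum of two operators. One acts on the factors of degree zero; it is the dot action of $x$, and it raises length by one. The other acts on the factors of positive degree and preserves length. Thus, for a reduced monomial $u$ and a homogeneous basis element $b$ of $\cB$, the product $c^*(u)b$ equals $u\cdot b$ plus terms of smaller length. In degrees at most $n+1$ the elements $u\cdot b$ form a basis of $R$. By triangularity, so do the elements $c^*(u)b$.
\end{proof}

\begin{prop}\label{field}
The map $\bar R\to\Ho^*(Y,\FF)$ is injective in degrees at most $n+1$, and
\[
P_Y(t)\equiv\Big(\sum_k\dim\bar R^k\,t^k\Big)\prod_{j\ge2}f_{j-1}(t)^{e_j}\pmod{t^{n+1}}.
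\]
In particular, if $V_0$ vanishes in degrees at most $n+1$, then this map is bijective in degrees at most $n$.
\end{prop}

\begin{proof}
Call a graded map an \emph{$n$-isomorphism} if it is bijective in total degrees at most $n$ and injective in total degree $n+1$. A map of cochain complexes with this property induces one with the same property on cohomology.

Consider the natural map of algebras
\[
\theta:E'_2=\bar R\otimes\Tor^{\cA_0}(\FF,\FF)\to\Tor^{\cA}(R,\FF)=E_2 .
\]
A graded linear section $\bar R\to R$ gives an epimorphism of $\cA$-modules $\bar{\cA}\otimes\bar R\to R$. Since $\cA$ is free over $\cA_0$, the map it induces on $\Tor^{\cA}(-,\FF)$ is $\theta$. By Proposition \ref{free}, its kernel $R'$ lies in degrees at least $n+2$. As $\cA^+$ starts in degree $2$,
\[
\Tor^{\cA}_{s,t}(R',\FF)=0\qquad\text{for }t<n+2+2s .
\]
The long exact sequence of $\Tor$ shows that $\theta$ is an $n$-isomorphism.

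Over $\bar R$, the algebra $E_2'$ is the tensor product of an exterior algebra on the classes $[y]$ and divided power algebras with bases $\gamma_j(x)$. If $p=2$, there are no $x$, and $E_2'$ is generated by columns $0$ and $-1$. In this case give it zero differentials. Then $\theta$ is a map of spectral sequences.

Let $p$ be odd. Represent a generator $x$ of degree $2m+1$ by a map $\cK\to K(\FF,2m+1)$. Its composite with $c$ is null-homotopic, and so lifts to the path space. This gives a map from the spectral sequence of Lemma \ref{diff} to \eqref{em}, sending $\gamma_j(\iota)$ to $\theta(\gamma_j(x))$ and $[\beta\cP^m\iota]$ to $\theta([\beta\cP^mx])$. Put $E'_{p-1}=E_2'$, and define an $\bar R$-linear derivation by
\[
d_{p-1}[y]=0,\qquad d_{p-1}\gamma_j(x)=\lambda_m[\beta\cP^mx]\gamma_{j-p}(x).
\]
By Lemma \ref{diff}, $\theta$ commutes with the differentials up to $d_{p-1}$. The homology $E_p'$ is the tensor product of $\bar R$, the exterior algebra on those $[y]$ with $y$ not among the $\beta\cP^mx$, and the truncated polynomial algebras of height $p$ on the $[x]$. It is generated by columns $0$ and $-1$. Taking all later differentials to be zero, we again obtain a map of spectral sequences.

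In both cases, induction over the pages shows that $E'_\infty\to E_\infty$ is an $n$-isomorphism. Column $0$ gives the first assertion. The generators of $E'_\infty$ over $\bar R$ correspond to a basis of $V_0/V_1$, and a basis element of degree $j$ contributes the factor $f_{j-1}(t)$. This gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem D]
Take $X_i=B(H_i/A)$. Multiplying set-theoretic sections of the maps $H_i\to H_i/A$ gives a section of $G\to G/A$ whose cocycle is the sum of their cocycles. So $c$ classifies $G$, and $Y\simeq BG$. By Proposition \ref{free},
\[
\prod_iP_{H_i/A}(t)\equiv\Big(\sum_k\dim\bar R^k\,t^k\Big)\prod_jf_j(t)^{v_j}\pmod{t^{n+2}}.
\]
Now apply Proposition \ref{field}.
\end{proof}

To pass to general coefficients, we realize $\cB$ as the mod $p$ cohomology of a chain complex which does not depend on $p$.

\begin{proof}[Proof of Theorem C]
Regarding $H_k\cdots H_n$ as a single factor preserves the hypotheses. So we may assume that $n=k$. Let $\Lambda$ be obtained from $\ZZ$ by inverting the primes $p\le(n+1)/2$, and let $C_*$ denote singular chains over $\Lambda$.

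\smallskip
\emph{Step 1: splitting the chains of the factors.}
Let $F$ be a finitely generated free resolution of $A\otimes\Lambda$, placed in degrees $2$ and $3$. Over a principal ideal domain, every map between the homologies of free complexes is induced by a chain map. Choose $\rho:C_*(\cK)\to F$ inducing the identity on $\Ho_2$. The map induced by $c_i$ on $\Ho_2$ is $\delta$, up to sign. By hypothesis, there are therefore chain maps $s_i:F\to C_*(B(H_i/A))$ such that $\rho c_{i*}s_i$ induces the identity on homology.

Let $X_i$ be any connected subcomplex of $B(H_i/A)$ which contains the base point and carries the image of $s_i$. Define $X$ and $Y$ as before. Let $\mathcal O_i$ be the mapping cone of the map $\Lambda\oplus F\to C_*(X_i)$ given by the base point and $s_i$. The augmentation, the map $\rho c_{i*}$ and the inclusion in the cone give a homotopy equivalence
\begin{equation}\label{split}
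C_*(X_i)\to\Lambda\oplus F\oplus\mathcal O_i ,
\end{equation}
which is natural for inclusions of such subcomplexes.

\smallskip
\emph{Step 2: the complex $W$.}
Let $S\subseteq\{1,\dots,n\}$ and $2d\le|S|+1$. Let $\cI$ be the free $\Lambda$-module on the injections $\{1,\dots,d\}\to S$, with its action of the symmetric group $\mathfrak S_d$. For each $j$ and each injection $\{1,\dots,d\}\setminus\{j\}\to S$, form the sum of all its extensions in $\cI$. Let $\cI'$ be the span of these sums.

Apply Lemma \ref{words} with $d$ nonzero letters, all even. It shows that $T/\Gamma^+T$ is free in weight $d$. After tensoring with $\Lambda$, its summand in which each nonzero letter occurs once is $\cI/\cI'$. Hence $\cI/\cI'$ is $\Lambda$-free. Since $d!$ is invertible in $\Lambda$, averaging gives an $\mathfrak S_d$-invariant decomposition $\cI=\cI'\oplus\cI''$.

Put $F^*=\Hom_\Lambda(F,\Lambda)$. The part of weight $d$ in the complex $(\Lambda\oplus F^*)^{\otimes S}$ is $\cI\otimes_{\mathfrak S_d}(F^*)^{\otimes d}$, with the usual signs. It has $\cI''\otimes_{\mathfrak S_d}(F^*)^{\otimes d}$ as a direct summand. Take the sum of these summands over $2d\le|S|+1$, and let $W_S$ be its dual. This is a split quotient of $(\Lambda\oplus F)^{\otimes S}$. The Alexander--Whitney map and \eqref{split} now give a natural chain map
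\[
q:C_*(X)\to W=\bigoplus_SW_S\otimes\bigotimes_{i\notin S}\mathcal O_i .
\]
Define
\[
\alpha:C_*(Y)\to C_*(X)\xrightarrow{\ q\ }W,\qquad
\alpha'=(c_*\otimes q)\Delta:C_*(X)\to C_*(\cK)\otimes W,
\]
where $\Delta$ is the Alexander--Whitney diagonal.

\smallskip
\emph{Step 3: $\alpha$ and $\alpha'$ are homology isomorphisms in degrees at most $n$.}
The source and target of each map are direct limits of the corresponding complexes for finite $X_i$. So we may assume that the $X_i$ are finite. Then all the homology groups involved are finitely generated over $\Lambda$.

Let $p$ be a prime which is not invertible in $\Lambda$, so that $2p>n+1\ge3$. By Section 2, the part of $V$ in degrees at most $n+1$ is $\Ho^2(\cK,\FF)\oplus\Ho^3(\cK,\FF)$, and $\rho^*$ identifies it with $\Ho^*(F,\FF)$. By \eqref{split}, each $c_i^*$ is injective on it. Thus \eqref{hyp} holds, and $V_0$ vanishes in degrees at most $n+1$. Moreover, \eqref{split} induces a decomposition $R_i=\FF\oplus\bar V\oplus O_i$.

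Since $d!$ is invertible, the functors $\cI''\otimes_{\mathfrak S_d}(-)^{\otimes d}$ commute with taking cohomology of complexes over $\FF$. We also have
\[
\cI'\otimes_{\mathfrak S_d}\bar V^{\otimes d}=\bar V\cdot T_S^{d-1}.
\]
So $q^*$ identifies $\Ho^*(W,\FF)$ with a subspace $\cB$ as in Proposition \ref{free}. By Propositions \ref{free} and \ref{field}, both $\alpha$ and $\alpha'$ induce $n$-isomorphisms on mod $p$ cohomology. Their mapping cones therefore have no mod $p$ homology in degrees at most $n+1$. This holds for every prime of $\Lambda$. By finite generation, the cones have no homology in these degrees, which proves the claim.

\smallskip
\emph{Step 4: conclusion.}
Take $X_i=B(H_i/A)$, so that $X\simeq B(G/A)$ and $Y\simeq BG$. By Step 3 and the universal coefficient theorem, $\alpha$ and $\alpha'$ induce isomorphisms on cohomology in degrees at most $k$, with coefficients in any $\Lambda$-module. Since $\inf\circ\,q^*=\alpha^*$, inflation is a split epimorphism. Its kernel $N_k$ is isomorphic to the cokernel of $q^*$.

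Write $C_*(\cK)=\Lambda\oplus\tilde C$, with $\tilde C$ the kernel of the augmentation. The component of $\alpha'$ in $\Lambda\otimes W$ is $q$. Hence
\[
N_k\cong\Ho^k(\tilde C\otimes W,D)\cong\bigoplus_{j=2}^k\Ho^{k-j}\big(W,\Ho^j(\cK,D)\big).
\]
The second isomorphism holds because the complex $\Hom_\Lambda(\tilde C,D)$, like every complex over $\Lambda$, is quasi-isomorphic to its cohomology. Finally, $\alpha$ allows us to replace $W$ by $G$ in each summand.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $\Ho_2(H_i/A)$ is elementary abelian and maps onto $A$. So $A$ is elementary abelian and $\delta$ splits. Apply Theorem C with $D$ the group of $p$-power roots of unity. It shows that $\Ho^k(G,\mathbb{C}^*)$ is a summand of the elementary abelian group $\Ho^k(G/A,\mathbb{C}^*)$.

With $D=\FF$, it shows that $(1-t)^{-s}$ and $P_G(t)P_{\cK}(t)$ agree up to degree $k$; degrees $0$ and $1$ are clear, since $A=G'$. In this range $P_{\cK}(t)$ agrees with $(1+t^3)^r/(1-t^2)^r$. Let $m_j$ be the rank of $\Ho^j(G,\mathbb{C}^*)$ for $j\ge1$, and put $m_0=0$. Then $\dim\Ho^j(G,\FF)=m_j+m_{j-1}$ for $j\ge1$, and the formula follows.
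\end{proof}

\section{Examples}

The first example shows that an exact formula in degree two has to use the way in which the factors are glued.

\medskip
\noindent{\bf Example 1.}
Let $H=\langle h\rangle\oplus\langle b\rangle$ and $K=\langle k\rangle\oplus\langle c\rangle$ be copies of $\ZZ_{p^2}\oplus\ZZ_p$. Amalgamate $\langle ph,b\rangle$ with $\langle pk,c\rangle$. The groups $E_0=0$, $E_-$ and $E_+$ do not depend on the identification. The kernel of $\chi$ on $H\otimes A$ is generated by $h\otimes ph$, $b\otimes ph$ and $b\otimes b$, and similarly on $A\otimes K$.

If we identify $ph=pk$ and $b=c$, then $J=\langle p(h\otimes k),\,b\otimes c\rangle$. Theorem B gives $\M(G)\cong\ZZ_p^3$. If we identify $ph=c$ and $b=pk$, then $J=\langle h\otimes c,\,b\otimes k,\,b\otimes c\rangle$, and $\M(G)\cong\ZZ_{p^2}$.

\medskip
We next show that neither the range of degrees nor the condition on primes can be improved.

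\medskip
\noindent{\bf Example 2.}
Let $G$ be the $n$-th central power of the integral Heisenberg group, amalgamating the centre $A=\ZZ$. The hypotheses on the groups in Theorems C and D hold. The ring $\Ho^*(G/A,\ZZ)$ is exterior on $x_1,y_1,\dots,x_n,y_n$, and the extension class is $\omega=\sum_ix_iy_i$. By the Gysin sequence, the cokernel of inflation on $\Ho^k(-,D)$ is the kernel of $\omega$ on $\Ho^{k-1}(G/A,D)$.

Since $\omega x_1\cdots x_n=0$, inflation is not onto in degree $n+1$ for any $D\ne0$. Now let $2p-1\le k\le n$, and let $a\in D$ have order $p$. As $p$ divides $\omega^p$, the nonzero class
\[
\omega^{p-1}x_1\cdots x_{k+1-2p}\otimes a
\]
is killed by $\omega$. Taking for $D$ the $p$-power roots of unity, we see that no prime $p\le(k+1)/2$ can be left out of Theorem C, even for divisible $D$.

For $D=\FF$ we have $v_2=e_{2p}=1$, and all other $v_j$ and $e_j$ vanish. Put $b_j=\dim\bar R^j$. By Proposition \ref{free}, the right side of Theorem D has coefficient $b_{n+1}+b_{n+2-2p}$ at $t^{n+1}$. The true dimension is $b_{n+1}+\dim\Ker(\omega|R^n)$. This kernel contains $\omega^{p-1}R^{n+2-2p}$, which has dimension $b_{n+2-2p}$. It also contains $x_1\cdots x_n\notin\omega R$. So the congruence fails in degree $n+1$, for every $p$ and $n$.

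\medskip
The last two examples show that the hypothesis of \eqref{old1} alone does not suffice in degree three, however many factors there are.

\medskip
\noindent{\bf Example 3.}
Let $p$ be odd and $n\ge3$. Let $G_0$ be the $n$-th central power of
\[
\langle x,y,a\mid [x,y]=a,\ [a,x]=[a,y]=x^{p^2}=y^{p^2}=a^p=1\rangle
\]
amalgamating $A=\langle a\rangle$. Put $G=G_0\times\ZZ_p$, and absorb $\ZZ_p$ into the first factor. Then $H_i'=A$ for all $i$.

By \eqref{ses}, $\Ho_2(G_0)$ has index $p$ in $\Ho_2(G_0/A)$, which is homocyclic of exponent $p^2$. If $e$ lies outside this subgroup, then $pe$ lies in $\Ho_2(G_0)$ but not in $p\Ho_2(G_0)$. So $\Ho_2(G_0)\otimes\ZZ_p\to\Ho_2(G_0/A)\otimes\ZZ_p$ is not injective. By the K\"unneth formula, neither is $\Ho_3(G)\to\Ho_3(G/A)$. Hence inflation is not onto $\Ho^3(G,\mathbb{C}^*)$. In Theorem C it is therefore not enough to assume that $\delta$ is surjective.

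\medskip
\noindent{\bf Example 4.}
Let $n\ge3$, and let $Q_i=\ZZ^3$, with cohomology exterior on $x_i,y_i,z_i$. Let $G$ be the central extension of $Q_1\times\dots\times Q_n$ by $A=\ZZ^n$ with classes
\[
\omega=\sum_ix_iy_i,\qquad x_iz_i-x_1z_1\quad(2\le i\le n).
\]
Then $G$ is a central product of the preimages $H_i$ of the $Q_i$. The first coordinate subgroup $B\cong\ZZ$ of $A$ lies in every $H_i'$.

Let $D$ be a field. In $\Ho^2(G/B,D)$, all the classes $x_iz_i$ become one nonzero class $\zeta$, and $\omega\zeta=\sum_ix_iy_ix_iz_i=0$. By the Gysin sequence, $\inf:\Ho^3(G/B,D)\to\Ho^3(G,D)$ is not onto. So the amalgamated subgroup in Theorem C cannot be replaced by an arbitrary subgroup of $\bigcap_iH_i'$, even a torsion-free one.

Inflation from $G/A$ is not onto either. For $D=\FF$ with $p$ odd, this gives $\dim\Ho^3(G,\FF)>\binom{3n}{3}-3n^2$. The right side is the value predicted by the formula in Theorem D. Thus the hypothesis on the kernels in that theorem cannot be omitted.

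\end{document}
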